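\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{A short proof of Audenaert's Araki-Lieb-Thirring inequality for geometrically concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert showed that a continuous non-negative function $f$ on $[0,x_0)$ satisfies
$$
\lambda(f(A)f(B)) \prec_{w(\log)} f^2(\lambda^{1/2}(AB))
$$
for all positive definite $A$ and $B$ with spectrum in its domain exactly when it is geometrically concave and $0\le xf'(x)\le f(x)$. I give a short proof by induction on the number of eigenvalues in the product. Each step uses the inequality for a power function once and Weyl monotonicity once. The same induction yields the reversed inequality for geometrically convex functions. As an application I obtain a bound on the eigenvalues of $e^{-A}e^{-B}$.
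\end{abstract}
\end{frontmatter}

\section{Introduction}

For positive definite $n\times n$ matrices $A$ and $B$, the Araki-Lieb-Thirring (ALT) inequality \cite{araki,lieb} reads
\be
\lambda(A^tB^t)\prec_{w(\log)}\lambda^t(AB),\quad 0\le t\le1, \label{eq:ALT}
\ee
and it changes direction for $t\ge1$. Here $\lambda(X)$ lists the eigenvalues $\lambda_1(X)\ge\ldots\ge\lambda_n(X)$, functions act on this list entry by entry, and $u\prec_{w(\log)}v$ stands for
$$
\prod_{i=1}^k u_i\le\prod_{i=1}^k v_i,\quad k=1,\ldots,n.
$$
I abbreviate $P_k(X)=\prod_{i=1}^k\lambda_i(X)$, with $P_0(X)=1$.

Audenaert \cite{aud} determined all functions that can take the place of $x^t$ in (\ref{eq:ALT}), in the sense that
\be
\lambda(f(A)f(B))\prec_{w(\log)} f^2\left(\sqrt{\lambda(AB)}\right). \label{eq:F}
\ee
His answer involves the following notion, which goes back to Montel \cite{montel}.

\begin{definition}
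A non-negative function $f$ on $I=[0,x_0)$, $0<x_0\le\infty$, is called \emph{geometrically concave} when $f(x)f(y)\le f^2(\sqrt{xy})$ throughout $I$, and \emph{geometrically convex} when the opposite inequality holds throughout $I$.
\end{definition}

The proof in \cite{aud} first establishes an interpolation inequality for two pairs of commuting matrices. From this it deduces that the functions obeying (\ref{eq:F}) are closed under weighted geometric means. An integral representation then reduces the problem to the extremal functions $1$, $x$ and $\min(x,c)$, which are treated separately. Hiai \cite[Theorem 2.1]{hiai24} has since given a quicker proof of the interpolation inequality by means of the matrix geometric mean, and related log-convexity theorems appear in \cite{bl,hiai16}. This shortens the first step but leaves the others in place. I am not aware of an earlier proof along different lines.

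The proof given here uses none of these steps. It rests on the following observation. If $f(x)\le cx^t$, then $f^{1/t}$ lies below a \emph{linear} function, so Weyl monotonicity bounds each single eigenvalue of $f^{1/t}(A)f^{1/t}(B)$. We may therefore pass from $f$ to $f^{1/t}$ by (\ref{eq:ALT}), split off the $k$-th eigenvalue, and repeat with the remaining $k-1$. Geometric concavity puts the successive exponents in the order that this procedure requires. The use of Weyl monotonicity in both factors is borrowed from Audenaert's treatment of $\min(x,1)$; the new ingredient is the induction, Proposition \ref{prop:key}.

Section \ref{sec:main} states the theorems. Section \ref{sec:proof} proves them, including the standard proof of (\ref{eq:ALT}) itself, and Section \ref{sec:app} contains an application.

\section{Main Results\label{sec:main}}

The two function classes are those of \cite{aud}. Conditions on a derivative are imposed only at the points where it exists.

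\begin{definition}
Among the continuous non-negative functions on $I=[0,x_0)$, class $\cA$ consists of the geometrically concave $f$ with $0\le xf'(x)\le f(x)$, and class $\cB$ consists of the geometrically convex $g$ with $xg'(x)\ge g(x)$.
\end{definition}

The main theorem is Theorem 1 of \cite{aud}.

\begin{theorem}\label{th:F}
A continuous function $f:I\to[0,\infty)$ satisfies (\ref{eq:F}) for all positive definite $A$ and $B$ with spectrum in $I$ if and only if $f\in\cA$.
\end{theorem}

The right-hand side of (\ref{eq:F}) is defined because $\lambda_1(AB)\le\|A\|\,\|B\|<x_0^2$. As in the proofs of \cite{aud}, its $i$-th entry is $f^2(\lambda_i^{1/2}(AB))$, with no re-sorting. This makes no difference for non-decreasing $f$, and hence none for sufficiency. It matters for necessity, since $\min(1,1/x)$ satisfies the re-sorted inequality by Lemma \ref{lem:std}(a) below.

The companion result is as follows.

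\begin{theorem}\label{th:R}
A continuous function $g:I\to[0,\infty)$ belongs to $\cB$ if and only if $g(0)=0$ and
\be
g^2\left(\sqrt{\lambda(AB)}\right)\prec_{w(\log)}\lambda(g(A)g(B)) \label{eq:R}
\ee
for all positive definite $A$ and $B$ with spectrum in $I$.
\end{theorem}

Theorem 2 of \cite{aud} is stated without the condition $g(0)=0$. It cannot be omitted: the constant function $1$ satisfies (\ref{eq:R}) and is not in $\cB$.

Both (\ref{eq:F}) and (\ref{eq:R}) extend to positive semidefinite matrices, by adding $\varepsilon\id$ to $A$ and $B$ and letting $\varepsilon\downarrow0$.

\section{Proofs\label{sec:proof}}

\subsection{Proof of necessity}

Suppose that $f$ satisfies (\ref{eq:F}). The case $n=1$ is geometric concavity. The choice $A=B=\diag(a,b)$ with $a>b$ gives $f^2(b)\le\lambda_1(f(A)f(B))\le f^2(a)$, so $f$ is non-decreasing. If $f(0)>0$, then $f(x)f(0)\le f^2(0)$ forces $f$ to be constant, and $f\in\cA$.

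If $f(0)=0$, take $A=xuu^*$ and $B=xvv^*$, where $u,v\in\mathbb{C}^2$ are unit vectors with $u^*v=\theta\in(0,1)$. This is the rank-one case of the test pair in \cite{aud}, and it can be evaluated without a series expansion:
$$
\lambda_1(AB)=\theta^2x^2,\qquad \lambda_1(f(A)f(B))=\theta^2f^2(x).
$$
Thus (\ref{eq:F}) gives $\theta f(x)\le f(\theta x)$, which says that $f(x)/x$ is non-increasing. Hence $0\le xf'(x)\le f(x)$, and $f\in\cA$.

Likewise, if $g(0)=0$ and (\ref{eq:R}) holds, the case $n=1$ is geometric convexity and the rank-one pair shows that $g(x)/x$ is non-decreasing. Hence $g\in\cB$.
\qed

\subsection{Proof of sufficiency for Theorem \ref{th:F}}

Two textbook facts are needed, the second being the ALT inequality. I recall their proofs for completeness. The argument for (b) is the familiar spectral radius argument of Pedersen \cite{ped}; see also \cite[Section 4]{bl}.

\begin{lemma}\label{lem:std}
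Let $X$ and $Y$ be positive definite.
\begin{itemize}
\item[(a)] If $X\le X'$ and $Y\le Y'$, then $\lambda_i(XY)\le\lambda_i(X'Y')$ for every $i$.
\item[(b)] $P_k(X^tY^t)\le P_k(XY)^t$ for $0\le t\le1$, and the reverse holds for $t\ge1$.
\end{itemize}
\end{lemma}
\textit{Proof.}
(a) The product $XY$ is similar to both $Y^{1/2}XY^{1/2}$ and $X^{1/2}YX^{1/2}$. By Weyl monotonicity (for Hermitian matrices, $H\le K$ implies $\lambda_i(H)\le\lambda_i(K)$), $\lambda_i(XY)$ is therefore non-decreasing in each factor.

(b) Antisymmetric tensor powers satisfy $P_k(XY)=\lambda_1((\wedge^kX)(\wedge^kY))$ and $\wedge^k(X^t)=(\wedge^kX)^t$ (see \cite{bhatia}), so we may take $k=1$. Put $\phi(t)=\lambda_1(X^tY^t)=\|X^{t/2}Y^{t/2}\|^2$. As the norm dominates the spectral radius,
$$
\phi((r+t)/2)=\lambda_1(X^{r/2}Y^{r/2}\,Y^{t/2}X^{t/2})\le\sqrt{\phi(r)\phi(t)}.
$$
So the continuous function $\log\phi$ is convex. It vanishes at $0$, and (b) follows.
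\qed

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $A$ and $B$ be positive definite $n\times n$ matrices, and let $k\le n$. Suppose that $0\le t_1\le\ldots\le t_k\le1$, and that on the spectra of $A$ and $B$
$$
0<f(x)\le c_ix^{t_i},\quad i=1,\ldots,k.
$$
Then
\be
P_k(f(A)f(B))\le\prod_{i=1}^k c_i^2\,\lambda_i^{t_i}(AB). \label{eq:key}
\ee
\end{proposition}
\textit{Proof.}
We use induction on $k$, for all $f$, $c_i$ and $t_i$ at once. For $k=0$ there is nothing to prove. Let $k\ge1$ and $t=t_k$. If $t=0$, then all $t_i$ vanish and $\lambda_i(f(A)f(B))\le c_i^2$ by Lemma \ref{lem:std}(a).

If $t>0$, put $h=f^{1/t}$. Lemma \ref{lem:std}(b) gives
\be
P_k(f(A)f(B))\le P_{k-1}(h(A)h(B))^t\;\lambda_k^t(h(A)h(B)). \label{eq:step}
\ee
Now $h(x)\le c_i^{1/t}x^{t_i/t}$, and the exponents $t_i/t$ again form a non-decreasing sequence in $[0,1]$. By the induction hypothesis, the first factor on the right of (\ref{eq:step}) is at most $\prod_{i<k}c_i^2\lambda_i^{t_i}(AB)$. For $i=k$ the bound on $h$ is linear, so $h(A)\le c_k^{1/t}A$ and $h(B)\le c_k^{1/t}B$. By Lemma \ref{lem:std}(a), the second factor is at most $c_k^2\lambda_k^t(AB)$.
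\qed

To obtain the theorem, we take for the $c_ix^{t_i}$ the power functions tangent to $f$.

Let $f\in\cA$ be not identically zero, and put $F(y)=\log f(e^y)$. On a maximal open interval where $F$ is finite, it is concave, and $F'(y)=e^yf'(e^y)/f(e^y)\in[0,1]$ outside a countable set. The right derivative $F'_+$, being monotone, then lies in $[0,1]$ on the whole interval. In particular, $F$ cannot tend to $-\infty$ at a finite endpoint, so the interval is all of $(-\infty,\log x_0)$.

Let $s_i=\lambda_i^{1/2}(AB)$ and $t_i=F'_+(\log s_i)$. Since $s_1\ge\ldots\ge s_n$ and $F$ is concave, we have $0\le t_1\le\ldots\le t_n\le1$. Since $F$ lies below its tangent lines,
$$
0<f(x)\le f(s_i)\,(x/s_i)^{t_i},\quad 0<x<x_0.
$$
Proposition \ref{prop:key} applies with $c_i=f(s_i)s_i^{-t_i}$. As $c_i^2\lambda_i^{t_i}(AB)=f^2(s_i)$, it yields
$$
P_k(f(A)f(B))\le\prod_{i=1}^k f^2(s_i),\quad k=1,\ldots,n,
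$$
which is (\ref{eq:F}).
\qed

\subsection{Proof of sufficiency for Theorem \ref{th:R}}

Let $g\in\cB$. If $g(z)=0$ for some $z>0$, then for each $x\in(0,x_0)$ geometric convexity makes $g$ vanish at $\sqrt{xz}$. Iteration and continuity give $g(x)=0$, and the claim is trivial.

Otherwise $G(y)=\log g(e^y)$ is finite and convex, with $G'_+\ge1$. Hence $G(y)\to-\infty$ as $y\to-\infty$, that is, $g(0)=0$. With $s_i$ as before, the slopes $t_i=G'_+(\log s_i)$ satisfy $t_1\ge\ldots\ge t_n\ge1$, and $g(x)\ge c_ix^{t_i}$ for $c_i=g(s_i)s_i^{-t_i}$.

For lower bounds of this kind, the induction of Proposition \ref{prop:key} runs with its inequalities reversed. Indeed, with $t=t_k\ge1$ and $h=g^{1/t}$, Lemma \ref{lem:std}(b) reverses (\ref{eq:step}); the exponents $t_i/t$, $i\le k$, are again non-increasing and at least $1$; and $h(x)\ge c_k^{1/t}x$. We conclude that $P_k(g(A)g(B))\ge\prod_{i=1}^k g^2(s_i)$.
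\qed

\section{Application\label{sec:app}}

In \cite{aud}, Theorem \ref{th:F} is applied to $1-e^{-x}$ to bound $\trace(e^{-A}e^{-B})$ from above. Proposition \ref{prop:key} restricts only the $k$ exponents that are actually used, so it can also be applied directly to $e^{-1/x}$, which is not in $\cA$. This gives another bound of the same type.

\begin{theorem}
Let $A$ and $B$ be positive definite, and let $\mu_1\le\ldots\le\mu_n$ be the eigenvalues of $C=(A^{1/2}BA^{1/2})^{1/2}$. If $\mu_k\le1$, then
$$
P_k(e^{-A}e^{-B})\le P_k(e^{-2C}).
$$
In particular, $C\le\id$ implies $\trace(e^{-A}e^{-B})\le\trace e^{-2C}$.
\end{theorem}
\textit{Proof.}
From $\log u\ge1-1/u$ with $u=\mu_ix$ we get $e^{-1/x}\le e^{-\mu_i}(\mu_ix)^{\mu_i}$. Apply Proposition \ref{prop:key} to $A^{-1}$ and $B^{-1}$, with $t_i=\mu_i$ and $c_i=e^{-\mu_i}\mu_i^{\mu_i}$. Since $\lambda_i(A^{-1}B^{-1})=\mu_i^{-2}$, the right-hand side of (\ref{eq:key}) equals $\prod_{i=1}^k e^{-2\mu_i}$. If $C\le\id$, this holds for every $k$, and the trace bound follows because $u\prec_{w(\log)}v$ implies $\sum_iu_i\le\sum_iv_i$ for non-increasing positive vectors \cite[Chapter II]{bhatia}.
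\qed

\end{document}
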